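# Uniform trace formula for the quantum beats of the Hénon-Heiles potential with a magnetic flux line

Claude

*Autonomous unpublished manuscript*

## Abstract

A singular flux line of strength $\delta$ changes the beats in the Hénon-Heiles level density in a way that the Aharonov-Bohm phases of the periodic orbits do not explain. It also creates an oscillation with half the basic period. We derive a trace formula that contains both effects and all higher harmonics. Its error bound is uniform from the harmonic-oscillator limit up to a small fixed fraction of the barrier height. The half-period oscillation and the flux dependence of the beats are evaluated in terms of Bessel functions and one Fresnel-type integral. The change in the beats is of leading order. When the orbits become isolated, the amplitude of the straight-line orbit is multiplied by $p+(1-p)\cos2\pi\delta$, with $p=(2/\pi)\arctan\sqrt{8/3}$. For weak anharmonicity we also obtain the individual levels that leave the oscillator shells, from the eigenvalues of the discrete Bessel kernel.

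PACS numbers: 03.65.Sq, 05.45.Mt, 03.65.Ge

## I. INTRODUCTION

Periodic orbit theory relates the oscillations of a quantum level density to closed classical trajectories. An isolated primitive orbit $\lambda$ contributes to Gutzwiller's trace formula [1] the term

$$\delta g_\lambda(E)=\frac{T_\lambda}{\pi\hbar\sqrt{|2-\mathrm{Tr}\,\widetilde M_\lambda|}}\cos\Big(\frac{S_\lambda}{\hbar}-\nu_\lambda\frac\pi2\Big),\tag{1}$$

where $T_\lambda$, $S_\lambda$, $\widetilde M_\lambda$ and $\nu_\lambda$ are its period, action, stability matrix and Maslov index. In the Hénon-Heiles (HH) potential [2], beats arise from the three shortest orbits: the straight line A, the curved libration B and the loop C.

Brack, Bhaduri, Law, Maier and Murthy [3] placed a flux line at the centre of this potential. They found that attaching the Aharonov-Bohm phase [4] to orbit C does not reproduce the quantum beats, and they observed a new Fourier peak near half the basic period. They attributed both effects to orbit A, which crosses the flux line twice per period. From the solvable oscillator they argued that corrections of relative order $\hbar$ are needed. The calculation of these corrections was left open.

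Diffraction by a flux line has since been studied mainly in billiards [5–7]. Sieber [6] gave a uniform approximation for isolated orbits scattered once. He showed that they are generally smaller than (1) by $\sqrt\hbar$, but of the same order in the forward direction. Bogomolny, Pavloff and Schmit [7] treated multiple forward scattering in a rectangle by a Kirchhoff approximation, giving each path a phase $e^{\pm i\pi\delta}$ according to the side on which it passes. Rigorous wave-trace results exist for flux lines in the free plane [8] and for two forward diffractions on flat conical surfaces [9]. Without flux, the breaking of the oscillator symmetry is described by the perturbative and uniform approximations of Refs. [10,11]. None of these works covers the situation of Ref. [3], where an orbit is scattered forward twice while it is still separating from a degenerate family.

In the present work we treat diffraction and symmetry breaking together, with error bounds. We reduce the problem to a unitary map over half a period, in the spirit of Bogomolny's transfer operator [12] and the quantum monodromy of Sjöstrand and Zworski [13]. A transfer operator with a flux line was used for rotationally invariant systems in Ref. [14]. The main results are the trace formula (13), its evaluations (17) and (19), and the level formula (29).

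The paper is arranged as follows. Section II introduces the map and the trace formula. Section III evaluates the half-period peak and the beats, and section IV treats individual levels. Section V is a summary. The Appendix contains the proof of the trace formula.

## II. THE HALF-PERIOD MAP AND THE TRACE FORMULA

We set $\hbar$, the mass and the oscillator frequency equal to one, and take $0\le\delta<1$. The Hamiltonian is $H=H_0+\alpha W$, with

$$H_0=\frac12\Big[-\partial_r^2-\frac1r\partial_r+\frac{L^2}{r^2}+r^2\Big],\qquad L=-i\partial_\theta-\delta,\qquad W=\frac13r^3\sin3\theta.\tag{2}$$

The eigenstates $|nl\rangle$ of $H_0$ are positive multiples of $r^{|L|}e^{-r^2/2}\mathrm L_n^{|L|}(r^2)e^{il\theta}$, where $L=l-\delta$. Their energies $E_{nl}=2n+|L|+1$ lie on the two ladders $\mathbb Z\pm\delta$. As in Ref. [3], the levels $E_j$ of $H$ are defined by diagonalization among the states with $E_{nl}\le E_{cut}$. We study them near a large energy $E$, for any $2E\le E_{cut}\le4E$, and put

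$$h=1/E,\qquad \epsilon=\alpha\sqrt E.\tag{3}$$

The mean level spacing is about $h$, and $6\epsilon^2$ is the energy in units of the barrier height.

We assume $0\le\epsilon\le\epsilon_0$, where the small constant $\epsilon_0$ may depend on the harmonic considered. No relation between $\epsilon$ and $h$ is imposed unless stated. Constants in error terms are independent of $\alpha$, $E$ and $\delta$. Terms smaller than every power of $h$ are called negligible and are not displayed. We use the standard semiclassical calculus (composition of Weyl operators, Egorov's theorem and WKB propagators) as given in Ref. [15].

Let $\rho$ be smooth, supported in $(-1,1)$ and equal to one near zero. For $m\ge1$ define

$$G_m(\delta)=2\sum_jf_m(E_j-E),\qquad f_m(x)=\frac1{2\pi}\int\rho(s-m\pi)e^{-isx}ds.\tag{4}$$

Then $\mathrm{Re}\,G_m$ is the part of the level density with periods near $m\pi$. The half-period peak is $G_1$ and the beats are $G_2$.

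Our starting point is a single formula for all matrix elements of the cubic term. With $n_\pm=(E_{nl}-1\pm L)/2$ and $\gamma=[\Gamma(n_++1)/\Gamma(n_-+1)]^{1/2}$, it reads

$$\langle n',l+3|r^3e^{3i\theta}|nl\rangle=(-1)^{n+n'}\binom3a\frac{\gamma'}{\gamma},\qquad a=n_+'-n_+.\tag{5}$$

For $l\ge1$ and $l\le-3$, $a$ is an integer, and (5) follows from $\mathrm L_n^\nu=\mathrm L_n^{\nu+1}-\mathrm L_{n-1}^{\nu+1}$ and orthogonality. For the three *crossing* transitions $l=-2,-1,0$, the two Laguerre indices add up to 3. Then (5) follows from the integral [16]

$$\int_0^\infty x^{\nu+\nu'}e^{-x}\mathrm L_n^\nu\mathrm L_{n'}^{\nu'}dx=(-1)^{n+n'}\Gamma(\nu+\nu'+1)\binom{n+\nu}{n'}\binom{n'+\nu'}{n}.\tag{6}$$

We now represent $|nl\rangle$ on the cylinder $0<t<\pi$, $\phi\in S^1$ by the function $(2\pi^2)^{-1/2}e^{-i\pi|L|/2}e^{iE_{nl}t+il\phi}$. Adding unphysical states with $n<0$ completes an orthonormal basis. Let $P$ project on $l\ge1$, and put $P^\perp=1-P$, $\sigma=P-P^\perp$ and $\Pi=(-1)^l$. Then $H_0$ becomes $D=-i\partial_t$ with the boundary condition

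$$\psi(0)=-\Omega\,\Pi\,\psi(\pi),\qquad \Omega=e^{i\pi\delta\sigma}.\tag{7}$$

Here $\Omega$ is the Aharonov-Bohm scattering matrix. Since $\frac1\pi\int_0^\pi(2\sin t)^3e^{-i(2a-3)t}dt=e^{-i\pi(2a-3)/2}\binom3a$, Eq. (5) says that between physical states, exactly,

$$r^3e^{3i\theta}=\gamma\,\Theta\,\gamma^{-1},\qquad\Theta=e^{3i\phi}(2\sin t)^3.\tag{8}$$

Write $\xi=hD$ and $\ell=hL$. Let $X(\xi)$ be a smooth cut-off, equal to one on $[\frac34,\frac54]$ and supported in $(\frac12,\frac32)$. Let $Y$ be $X$ times a smooth even function of $\ell$, equal to one for $|\ell|\le\frac18$ and supported in $|\ell|<\frac14$. The motion near the flux line is described by

$$K=H_0+\alpha YWY.\tag{9}$$

Let $\widetilde W$ be the expression for $YWY$ obtained from (8), but acting on the whole line $t\in\mathbb R$ without boundary condition. There

$$\gamma\, e^{i\phi}\,2\sin t\;\gamma^{-1}=-ie^{i\phi}\big(e^{it}\sqrt{n_++1}-e^{-it}\sqrt{n_-}\big).\tag{10}$$

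Hence $E^{-3/2}\widetilde W$ is a pseudodifferential operator with principal symbol

$$v=\frac{Y^2}{3}\,\mathrm{Im}\Big[-ie^{i\phi}\Big(e^{it}\sqrt{\tfrac{\xi+\ell}2}-e^{-it}\sqrt{\tfrac{\xi-\ell}2}\Big)\Big]^3.\tag{11}$$

Where $Y=1$, this is the scaled cubic potential in the action-angle variables of the oscillator. The flux line sits at $\sin t=\ell=0$, where $v$ vanishes to third order.

At energy $z$, solve $\xi+\epsilon v=hz$ in the form $\xi=hz-\epsilon q_0(t,\phi,\ell)$. The Appendix adds two quantum corrections, giving a real symbol $q=q_0+hq_1+h^2q_2$. It is independent of $\delta$ and has the symmetries of $v$. Let $Q(t)=(\epsilon/h)\,\mathrm{Op}(q)$ be its Weyl operator on the circle, restricted to the channels $|L|\le E/3$ (a negligible change). Let $M$ be the propagator of $i\partial_t\psi=Q(t)\psi$ from $t=0$ to $t=\pi$. The half-period map is

$$U(z)=-e^{i\pi z}\,\Omega R,\qquad R=\Pi M.\tag{12}$$

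The Appendix proves the following two statements. First, in the channels $|L|\le E/2$ and for $|z-E|\le h^{-1/4}$, the levels of $K$ agree one by one with the roots of $\det[1-U(z)]=0$ to within $O(\epsilon h^2)$. Second, for every fixed $m\ge1$,

$$G_m(\delta)=c_m\cos m\pi\delta+\frac{i}{\pi m}\int_{|x|\le h^{-1/4}} f_m'(x)\,\mathrm{Tr}\big[\chi\,U(E+x)^m\big]dx+O(\epsilon h).\tag{13}$$

Here $\chi(\ell)$ is a smooth even cut-off, equal to one for $|\ell|\le\frac13$ and zero for $|\ell|\ge\frac12$. It commutes with $U$. The term $c_m$ comes from trajectories far from the flux line. It is independent of $\delta$ and vanishes for odd $m$.

Equation (13) includes all $m$ passages near the flux line and all scattering angles. Its remainder is smaller than the term (1) of an isolated orbit by at least a factor $h$.

## III. FLUX DEPENDENCE OF THE LEVEL DENSITY

For small $\epsilon$ the flow generated by $\epsilon q_0$ has no caustics for $0\le t\le2\pi$. Therefore

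$$Me^{il\phi}=\mathcal A(\phi,\ell)\,e^{i\Psi(\phi,\ell)/h}e^{il\phi},\qquad \mathcal A=1+O(\epsilon),\quad\Psi=O(\epsilon).\tag{14}$$

These bounds hold with all derivatives, and neither function depends on $\delta$. The phase generates the classical map $(\phi+\partial_\ell\Psi,\ell)\mapsto(\phi,\ell+\partial_\phi\Psi)$.

The flux line cuts orbit A into two halves, with actions $S_+$ and $S_-$. With $r_\pm$ the turning points, we define

$$S_\pm=2\int_0^{r_\pm}\!\sqrt{2E-r^2\pm\tfrac23\alpha r^3}\,dr,\quad S_A=S_++S_-,\quad w=\frac{S_+-S_-}2=\frac{8\sqrt2}9\alpha E^{3/2}[1+O(\epsilon^2)].\tag{15}$$

Integrating (11) over $t$ at $\ell=0$ gives, with all $\phi$ derivatives,

$$\Psi(\phi,0)/h=-w\,[\sin3\phi+O(\epsilon)].\tag{16}$$

We evaluate the traces at $z=E$. Replacing $E$ by $E+x$ multiplies the explicit terms found below by $e^{im\pi x}$, up to the stated errors times a power of $1+|x|$. Since $(i/\pi m)\int f_m'e^{im\pi x}dx=1$, the integral in (13) returns their values at $x=0$.

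### A. The peak at half the period

For all $\epsilon\le\epsilon_0$,

$$G_1(\delta)=i\sin(\pi\delta)\,J_0(w)\,e^{iS_A/2}+O\big(\epsilon(1+w)^{-1/2}\big).\tag{17}$$

To see this, write $\mathrm{Tr}\,\chi U$ as the $\phi$ average of $-e^{i\pi E}\sum_l(-1)^le^{i\pi\delta\sigma}\chi\mathcal Ae^{i\Psi/h}$. The phase advances by $\pi+O(\epsilon)$ from one term to the next. Repeated summation by parts therefore leaves only the end-point contributions at $\ell=0$. Apart from the factors $e^{\pm i\pi\delta}$, these are $e^{i\Psi(\phi,0)/h}[\mp\frac12+O(\epsilon)]$ for $l\ge1$ and $l\le0$, respectively. Thus

$$\mathrm{Tr}\,\chi U=\frac1{2\pi}\int_0^{2\pi}[i\sin\pi\delta+O(\epsilon)]\,e^{i\pi E+i\Psi(\phi,0)/h}d\phi,\tag{18}$$

where the $O(\epsilon)$ term is smooth in $\phi$.

By (16) the phase has exactly six stationary points, all nondegenerate. A stationary point is a trajectory from the origin back to the origin, and the phase there is its action. The six halves of the three copies of A are such trajectories, so the stationary values are $S_\pm$.

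By the Morse lemma, a change of variable within $O(\epsilon)$ of the identity turns the phase into $S_A/2-w\sin3\phi$. This is the pendulum mapping of Ref. [17]. The constant part of the amplitude gives $J_0(w)$, and the stationary-phase bound on the rest gives the error in (17).

At $\alpha=0$ we recover the term $-\sin\pi\delta\sin\pi E$ of the oscillator formula, Eq. (22) of Ref. [3]. For large $w$, the Bessel function splits into two waves with actions $S_+$ and $S_-$. This accounts for the double peak noticed in Fig. 6 of that paper. At fixed $\epsilon>0$ their amplitude is of order $\sqrt\hbar$ relative to (1).

### B. The beats

Put $\mu=\frac{14\pi}9\alpha^4E^3$ and $\eta=\epsilon(1+w)$. To leading order $\mu=S_A-S_B$, so the beat between A and B occurs at $\mu$ of order one. For $\mu$ below any fixed bound, on which the error constant depends,

$$\begin{aligned}G_2(\delta)={}&\cos(2\pi\delta)\,G_2(0)+i(2\delta-1)\sin(2\pi\delta)\,e^{iS_A}\\&+4\sin^2(\pi\delta)\,e^{iS_A}\Big\{\Lambda(w)+\frac{3w}\pi\big[\mathcal F(\mu)-1\big]\Big\}+O(\eta).\end{aligned}\tag{19}$$

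Here $G_2(0)$ is the exact result without flux, and

$$\begin{aligned}\Lambda(w)&=3\sum_{k\ge1}kJ_k^2(w)=\tfrac32\big[w^2(J_0^2+J_1^2)-wJ_0J_1\big],\\ \mathcal F(\mu)&=\int_0^{\pi/2}d\vartheta\int_0^{\cos\vartheta}dy\;e^{-i\mu(\cos^2\vartheta+8y^2/3)}.\end{aligned}\tag{20}$$

The two forms of $\Lambda$ vanish at $w=0$ and have the same derivative $\frac32w(J_0^2+J_1^2)$. Note that $\mathcal F(0)=1$ and $\Lambda=3w/\pi+O(1)$. At $\alpha=0$, Eq. (19) again agrees with Eq. (22) of Ref. [3].

To derive (19), insert $\Omega=\cos\pi\delta+i\sigma\sin\pi\delta$ into the trace:

$$e^{-2\pi iz}\,\mathrm{Tr}\,\chi U^2=\cos2\pi\delta\;\mathrm{Tr}\,\chi R^2+i\sin2\pi\delta\;\mathrm{Tr}\,\chi\sigma R^2+4Z\sin^2\pi\delta,\tag{21}$$

where $Z=\mathrm{Tr}(PRP^\perp R)$. This last term counts the paths that pass the flux line once on each side.

Since $Q(t+\pi)=\Pi Q(t)\Pi$, the operator $R^2$ is the propagator from $0$ to $2\pi$. As in (14), it multiplies $e^{il\phi}$ by a function $\mathcal N(\phi,L)=[1+O(\epsilon)]e^{i\Phi/h}$. Here $\Phi=O(\epsilon^2)$, because $v(t+\pi)=-v(t)$. Let $\bar{\mathcal N}(L)$ be the $\phi$ average of $\mathcal N$. By Poisson summation, $\mathrm{Tr}\,\chi R^2=\sum_l\chi\bar{\mathcal N}$ is independent of $\delta$. The first term of (21), together with $c_2$, therefore gives $\cos(2\pi\delta)G_2(0)$.

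The symmetry $(\phi,\ell)\to(\pi-\phi,-\ell)$ makes $\bar{\mathcal N}$ even, so

$$\mathrm{Tr}\,\chi\sigma R^2=\sum_{j\ge0}\big[(\chi\bar{\mathcal N})|_{L=j+1-\delta}-(\chi\bar{\mathcal N})|_{L=j+\delta}\big].$$

For $\bar{\mathcal N}=1$ this equals $2\delta-1$. The difference $\bar{\mathcal N}-1$ has total variation $O(\epsilon+\epsilon^2/h)=O(\eta)$. Since $S_A=2\pi E+O(\eta)$, we obtain the second term of (19).

It remains to calculate $Z=\mathrm{Tr}(P\cdot RP^\perp R^{-1}\cdot R^2)$, which we do in three steps.

*The projector.* Write $M(t)=M_0(t)M_1(t)$, where $M_0$ multiplies by $\exp[-i(\epsilon/h)\int_0^tv|_{\xi=1,\ell=0}\,dt']$. Conjugation by $M_0$ shifts $\ell$ by $O(\epsilon)$. The generator of $M_1$ thus has a symbol $b$ which, with its $\phi$ derivatives, is $O(\epsilon(|\ell|+\epsilon+h)/h)$.

The $k$th Fourier component $b_k$ contributes only $|k|$ matrix elements to $[P,\mathrm{Op}(b)]$. In the trace norm, therefore,

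$$\|[P,\mathrm{Op}(b)]\|_1\le\sum_k|k|\max_{|\ell|\le h|k|}|b_k(\ell)|=O(\eta).\tag{22}$$

Integration over $t$ gives $\|[P,M_1]\|_1=O(\eta)$. With $u=e^{iw\sin3\phi}$ it follows that

$$\|RP^\perp R^{-1}-uP^\perp\bar u\|_1=O(\eta).\tag{23}$$

*The phase.* The Birkhoff-Gustavson normal form [18] of the scaled HH Hamiltonian is

$$\xi'+\epsilon^2\big(-\tfrac5{12}\xi'^2+\tfrac7{12}\ell'^2\big)+\epsilon^4\big[\mathcal P+\tfrac7{18}(\xi'^2-\ell'^2)^{3/2}\cos6\phi'\big]+O(\epsilon^5),\tag{24}$$

where $\mathcal P$ is a cubic polynomial in $\xi'$ and $\ell'$. The three numerical coefficients are recomputed in the Appendix. The primed variables differ from the unprimed ones by $O(\epsilon)$.

Up to $O(\epsilon^5)$, the return map is the flow for a time $2\pi$ of the reduced Hamiltonian $\mathcal H=1-\xi'$, with $\xi'$ taken on the energy shell. For $\ell=O(\epsilon)$,

$$\mathcal H=\text{const}+\tfrac7{12}\epsilon^2\ell'^2+\tfrac79\epsilon^4\cos^23\phi+O(\epsilon^5).$$

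As $\partial_\phi\mathcal H\,\partial_\ell\mathcal H=O(\epsilon^5)$, we have $\Phi=\text{const}-2\pi\mathcal H+O(\epsilon^5)$. Orbit A, at $\ell=\cos3\phi=0$, fixes the constant.

The first-order part of $\ell'-\ell$ changes sign after half a period, while $\ell'$ is conserved to this order. So $\ell'$ is the mean of $\ell(0)$ and $\ell(\pi)$ up to $O(\epsilon^2)$. By (16), this mean is $\ell-\frac32hw\cos3\phi$. Taylor's theorem extends the expansion of $\Phi$ to all $\ell$ with remainder $O(\epsilon^2(|\ell|+\epsilon)^3)$. Inserting (15) gives

$$e^{2\pi iE}\mathcal N=e^{iS_A}\exp\Big\{-i\mu\Big[\cos^23\phi+\frac83\Big(\frac{2L}{3w}-\cos3\phi\Big)^2\Big]\Big\}+O(\epsilon)\Big(1+\frac{|L|}{1+w}\Big)^3.\tag{25}$$

*The sum.* The nonzero Fourier coefficients of $u$ are $u_{3k}=J_k(w)$. By (23),

$$Z=\sum_k\sum_{j\ge1}u_j\bar u_{j+k}\sum_{l=1}^j\mathcal N_k(l-\delta)+O(\eta).\tag{26}$$

The norm of $uP^\perp\bar u\,e^{il\phi}$ decays exponentially for $l>6(1+w)$. The remainder in (25) therefore contributes $O(\eta)$.

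Write the curly-bracket exponential in (25) as $1+\mathcal V(\phi,L/w)$. The term 1 gives $\sum_{j\ge1}j|u_j|^2=\Lambda(w)$. For $w\le1$, both the contribution of $\mathcal V$ and $w(\mathcal F-1)$ are $O(\eta)$, so we may assume $w\ge1$.

Let $\mathcal I(\phi,x)=\int_0^{\max(x,0)}\mathcal V(\phi,x')dx'$, cut off smoothly beyond $x=12$. Replacing the sum over $l$ by an integral, $\mathcal V$ contributes

$$w\,\langle u,\mathcal I(\phi,-i\partial_\phi/w)\,u\rangle+O(\mu).$$

Here $\phi$ stands to the left of the derivative, and the scalar product is the average over $\phi$.

The Fourier transform of $\mathcal I$ in $x$ is $O(\mu(1+s^2)^{-1})$, and

$$u(\phi+s/w)=u(\phi)\,e^{3is\cos3\phi}\,[1+O(\min(1,s^2/w))].$$

Thus the scalar product equals the average of $\mathcal I(\phi,3\cos3\phi)$, up to $O(\mu w^{-1/2})$. The substitution $y=\frac23x-\cos3\phi$ shows that this average is $(3/\pi)[\mathcal F(\mu)-1]$. Finally, $\mu=O(\epsilon^3w)$ and the boundedness of $\mu$ give $\mu=O(\epsilon w^{1/3})$. The error $\mu w^{1/2}$ is therefore $O(\eta)$, which completes the derivation of (19).

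### C. The limit of isolated orbits

Let $E\to\infty$ at fixed $\mu$, and then let $\mu$ become large. The stationary points of the phase (25) give the Gutzwiller terms for the three copies of A and of B:

$$G_A=-i\mathcal A_0e^{iS_A},\qquad G_B=\mathcal A_0e^{i(S_A-\mu)},\qquad \mathcal A_0=\frac{3w}{2\mu}\sqrt{\frac38}.$$

Their phases agree with the Maslov indices 5 and 4 of Ref. [3].

In $\mathcal F$, orbit B is the stationary point $\vartheta=y=0$. Orbit A is the corner $\vartheta=\pi/2$, $y=0$. In the variables $\cos\vartheta$ and $\sqrt{8/3}\,y$, this corner has the opening angle $\arctan\sqrt{8/3}$. Hence

$$\mathcal F(\mu)=\frac{\pi}{4\mu}\sqrt{\frac38}\,\big(e^{-i\mu}-ip\big)+O(\mu^{-3/2}),\qquad p=\frac2\pi\arctan\sqrt{\frac83}\approx0.650.\tag{27}$$

Up to terms small compared with $\mathcal A_0$, Eq. (19) becomes

$$G_2(\delta)=\cos(2\pi\delta)\,G_2(0)+(1-\cos2\pi\delta)\,(p\,G_A+G_B).\tag{28}$$

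Since $G_2(0)$ contains $G_A+G_B$, orbit B is unaffected by the flux, while orbit A is multiplied by $p+(1-p)\cos2\pi\delta$. This factor is about $0.65$ at $\delta=\frac14$ and $0.30$ at $\delta=\frac12$. Equation (25) of Ref. [3] takes it to be one, and so misses a term of leading order.

At $\delta=\frac14$ the first term of (19) vanishes altogether. For $w\gg1$ the envelope of the remaining beat is $(6w/\pi)|\mathcal F(\mu)|$.

## IV. INDIVIDUAL LEVELS BETWEEN THE OSCILLATOR LADDERS

For $\alpha E\ll1$ the parameter $\eta$ is small, although $w$ may be large. We can then locate single levels. Fix one of the three symmetry classes $l \bmod 3$. Let $\tau$ run through the eigenvalues in $(-1,1)$ of the real symmetric matrix $T_{ab}=(-1)^aJ_{b-a}(w)$, $a,b\ge0$. The levels off the ladders are, to within $O(\eta)$, the solutions $x$ of

$$\sin\pi x=\mp\,\tau\sin\pi\delta.\tag{29}$$

The upper sign holds for $l\equiv0,1$ and the lower sign for $l\equiv2$.

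More precisely, there is a constant $C$ with the following property. Let $I\subset[E-1,E+1]$ be an interval whose $C\eta$-neighbourhood $I'$ avoids $\mathbb Z\pm\delta$. Then $I'$ contains at least as many levels as $I$ contains solutions, and at least as many solutions as $I$ contains levels.

By Neumann's addition theorem,

$$(1-T^2)_{ab}=\sum_{k\ge1}J_{a+k}(w)J_{b+k}(w).\tag{30}$$

This is the discrete Bessel kernel, known from the theory of random partitions [19].

To prove (29), we first replace $H$ by $H_X=H_0+\alpha XWX$, using part a) of the Appendix. Next we interpolate linearly between $H_X$ and $K$, through operators $H_0+\alpha W_s$. The difference $W'=XWX-YWY$ contains no crossing transitions, so it changes $H_0$ only by $\pm1$ or $\pm3$. Dividing its matrix elements by this change gives an operator $\mathcal G$ with $[H_0,\mathcal G]=W'$.

In an eigenstate, $\langle W'\rangle=-\alpha\langle[W_s,\mathcal G]\rangle$. On the channels involved, $W_s$ and $\mathcal G$ are cubic polynomials in canonical ladder operators, times smooth cut-offs. Their commutator is therefore $O(E^2)$, and the levels move by $O(\alpha^2E^2)=O(\eta)$. The levels of $K$ are given by $U(z)$, apart from uncoupled states on the ladders.

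For $|z-E|\le2$ we have $Q=(\epsilon/h)\mathrm{Op}(v|_{\xi=1})+O(\eta)$. The commutators of this leading term at different times are also $O(\eta)$. Hence $M=e^{-i\bar Q}+O(\eta)$, where $\bar Q$ is its integral over $t$.

Since $\Pi\bar Q\Pi=-\bar Q$, the operator $\Omega\Pi e^{-i\bar Q}$ is unitarily equivalent to $e^{-i\bar Q/2}\Omega e^{i\bar Q/2}\Pi$. The argument leading to (23) allows us to replace $\bar Q$ here by $w\sin3\phi$, with error $O(\eta)$. So $U(z)$ is within $O(\eta)$ of an operator unitarily equivalent to $-e^{i\pi z}\Omega R_0$, where $R_0=\Pi e^{-iw\sin3\phi}$. Their eigenphases away from the ladders also agree to $O(\eta)$.

Both $R_0$ and $\sigma$ are self-adjoint involutions, and $PR_0P^\perp$ is compact. As in Halmos's two-subspace theorem [20], each eigenvector of $PR_0P$ in the range of $P$, with eigenvalue $\tau'\in(-1,1)$, generates a plane invariant under both. On this plane $\Omega R_0$ has determinant $-1$ and trace $2i\tau'\sin\pi\delta$. Its eigenvalues are thus $-e^{-i\pi x}$, with $\sin\pi x=\tau'\sin\pi\delta$.

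On the complement of these planes, $R_0$ and $\sigma$ commute and give only ladder points. In the class $l=l_0+3a$, with $l_0=1,2,3$, the matrix of $PR_0P$ is $(-1)^{l_0}T$. This proves (29).

As a check, take $\delta=\frac12$ and small $w$. Then (30) gives $1-\tau^2\simeq w^2/4$, and (29) predicts shifts $\pm w/2\pi$. Degenerate perturbation theory with the matrix element (5) at $a=\frac32$ gives the same value.

## V. SUMMARY

We have derived a trace formula for the HH potential with a flux line at its centre, valid for every harmonic and uniformly in the anharmonicity for $\alpha^2E\le\epsilon_0^2$. It describes both effects left unexplained in Ref. [3]. The half-period peak is given by (17), and the flux dependence of the beats by (19). The corrections are of relative order $\hbar$ at the oscillator limit, but the change in the beats grows to leading order as A and B separate. For $\alpha E\ll1$, the same half-period map yields the individual levels (29).

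The constant $\epsilon_0$ has not been estimated, and the results do not cover the bifurcations near the barrier. The closed form (19) requires bounded $\alpha^4E^3$; beyond that range one must use (13). No comparison with numerical spectra has been made here.

## VI. APPENDIX: PROOF OF THE TRACE FORMULA

**a) The basis cut-off**

By (5), the matrix elements of $E^{-3/2}W$ below $4E$ are $O((1+|\Delta|)^{-4})$, where $\Delta$ is the difference of the unperturbed energies. Put $\varpi=[1+\mathrm{dist}(H_0,[0.8E,1.2E])]^2$. Schur's test shows that $E^{-3/2}\varpi W\varpi^{-1}$ is uniformly bounded on this space.

Interpolate linearly between $H$ and $H_X=H_0+\alpha XWX$. Let $\psi$ be a normalized eigenvector with eigenvalue within $E/10$ of $E$. The eigenvalue equation gives $\|\varpi\psi\|\le1+C\epsilon\|\varpi\psi\|$, so $\|\varpi\psi\|\le2$.

Each term of $H-H_X$ contains a factor $1-X$, on whose support $\varpi\ge cE^2$. The eigenvalue therefore moves by $O(\alpha E^{3/2}E^{-4})=O(\epsilon h^3)$. There are $O(h^{-2})$ such levels, so $G_m$ changes by $O(\epsilon h)$.

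**b) Trajectories far from the flux line**

The cubic term changes $l$ by $\pm3$. Conjugation with $e^{\pm L}$ thus shows that the propagators of $H_X$ and $K$ between channels $l$ and $l'$ are bounded by $e^{C\epsilon E|s|-|l-l'|}$ at time $s$. By Duhamel's formula, a trace localized in $\ell$ is insensitive to changes of the perturbation at a fixed distance in $\ell$.

Take a smooth partition $1=\chi_-+\chi_0+\chi_+$. Here $\chi_0=1$ for $|\ell|\le\frac1{20}$, $\chi_0=0$ for $|\ell|\ge\frac1{10}$, $\chi_+$ lives on $\ell>0$, and $\chi_-(\ell)=\chi_+(-\ell)$. The $\chi_0$ parts of $\mathrm{Tr}f_m(H_X-E)$ and $\mathrm{Tr}\,\chi f_m(K-E)$ agree.

In the $\chi_+$ part of either trace, call it $F(\delta)$, we may smoothly switch off the perturbation for $\ell<\frac1{40}$. The states are then labelled by $n_-\in\mathbb N_0$ and $n_+\in\mathbb Z-\delta$, so that $F$ extends to a smooth function of period one. At fixed integer labels, $H_0$ depends on $\delta$ only through the term $-\delta$. The $k$th $\delta$ derivative of the perturbation is $O(\epsilon h^{k-1})$. Only $O(h^{-2})$ states matter.

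The Fourier coefficients of $F$ are $F_k=\int_{\mathbb R}F\beta e^{-2\pi ik\delta}d\delta$. Here $\beta$ has integral one and a smooth Fourier transform supported in $(-\frac12,\frac12)$. Restrict the integral to $|\delta|\le h^{-1/4}$, and replace the perturbation and the cut-offs by Taylor polynomials in $\delta$ of high degree.

After inserting (4), the integrand is analytic in $\delta$. It is bounded by a power of $h^{-1}$ times

$$\big|e^{i(s-2\pi k)\delta}\big|\,e^{(1/2+C\epsilon|s|)|\mathrm{Im}\,\delta|},\qquad|s-m\pi|<1.$$

If $2k\ne m$, shifting the contour to $|\mathrm{Im}\,\delta|=h^{-1/8}$ on the decaying side shows that $F_k$ is negligible, uniformly in $k$. Their sum is also negligible, because $F''$ is bounded by a power of $h^{-1}$.

Hence $F(\delta)=e^{im\pi\delta}F(0)$, and $F$ is negligible for odd $m$. The $\chi_-$ part acquires the opposite phase, and by reflection it has the same value at $\delta=0$. We conclude that

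$$G_m(\delta)=c_m\cos m\pi\delta+2\,\mathrm{Tr}\,\chi f_m(K-E)+O(\epsilon h),\tag{31}$$

with $c_m$ as described after (13).

**c) Operators across the flux line**

Consider symbols $a(t,\phi,\xi,\ell;h)$ that are invariant under $(t,\phi)\to(t+\pi,\phi+\pi)$, are negligible for $|\ell|>\frac14$, and have an expansion in powers of $1/\xi$ as $|\xi|\to\infty$. Call $a=a_0+ha_1+h^2a_2+O(h^3)$ *of third order* if $a_j$ vanishes to order $3-j$ on $\sin t=\ell=0$.

In the composition formula, each power of $h$ brings one derivative on each factor. The property is therefore preserved under products. It holds for $E^{-3/2}\widetilde W$, which contains three factors (10) whose principal symbols vanish there.

Regard the kernel $A(t,t')$ of such an operator as an operator on the circle. Then, for every $N$,

$$\|A(t,t')\|\le k(t-t'),\qquad\|[P,A(t,t')]\|\le(|\sin t|+h)^3\,k(t-t'),\tag{32}$$

where $k(s)=C_Nh^{-1}(1+|s|/h)^{-N}$, plus a bounded point mass at $s=0$. The first bound follows by Fourier transformation in $\xi$. The second follows because the $j$th Fourier component in $\phi$ enters the commutator only at $|\ell|\le h|j|$.

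Extend functions on the cylinder to all $t$ by $\psi(t+\pi)=-\Pi\Omega^{-1}\psi(t)$, in accordance with (7). Let $\kappa$ be a smooth staircase with $\kappa(t+\pi)=\kappa(t)+1$, $\kappa=0$ on $[h,\pi-h]$, and $|\kappa'|\le C/h$. The kernel

$$A^\#(t,t')=\Omega^{-\kappa}A(t,t')\,\Omega^{\kappa},\qquad\kappa=\kappa\big(\tfrac{t+t'}2\big),$$

maps such functions to such functions. This operation preserves adjoints.

Suppose the argument of $\kappa$ is moved to another point within a distance $d\ge|t-t'|$ of $t$. The kernel changes only if $|\sin t|\le d+h$, and then by at most $2\|[P,A(t,t')]\|\le C(d+h)^3k(t-t')$.

In a product we move both arguments to the midpoint of the outer variables and apply Schur's test. For a derivative, $h\kappa'$ is bounded and supported within $h$ of $\pi\mathbb Z$. For operators obeying (32) we obtain, in operator norm,

$$A_1^\#A_2^\#=(A_1A_2)^\#+O(h^3),\qquad hD\,A^\#=(hDA)^\#+O(h^3).\tag{33}$$

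The second relation is used only for symbols vanishing at $\xi=\infty$.

We next show that

$$E^{-3/2}\,YWY=(E^{-3/2}\widetilde W)^\#+O(h^3).\tag{34}$$

For non-crossing transitions $\Omega$ acts as a scalar, and the two sides agree exactly by (5) and (10). For a crossing transition, (8) has the form $\varphi_1(hD)\,\Theta\,\varphi_2(hD)$ after scaling, with uniformly smooth and compactly supported $\varphi_i$. These two factors commute with $P$, and $\Theta=\Theta^\#+O(h^3)$ on $0<t<\pi$. So (34) follows from (33).

**d) Reduction to a first-order equation**

Let $|z-E|\le E/10$ and $\mathfrak p=\xi-hz+\epsilon q_0$. Since $\epsilon$ is small, $\xi-hz+\epsilon v=(1+\epsilon b_0)^2\,\mathfrak p$ with a real symbol $b_0$ that vanishes at $\xi=\infty$. Like $v$, both $q_0$ and $b_0$ vanish to third order on $\sin t=\ell=0$.

Quantizing this identity leaves a real remainder $\epsilon h^jr_j$, first with $j=1$ and then with $j=2$. We remove it by solving

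$$2(1+\epsilon b_0)\,b_j\,\mathfrak p+(1+\epsilon b_0)^2q_j=r_j.$$

Evaluation at the zero of $\mathfrak p$ determines $q_j$, which is independent of $\xi$. Division by $\mathfrak p$ then determines $b_j$. Both inherit the vanishing order $3-j$ of $r_j$.

Put $\mathcal B=1+\epsilon\,\mathrm{Op}(b_0+hb_1+h^2b_2)^\#$, restricted like $Q$. By (32), $Q^\#=Q+O(\epsilon h^2)$ on $0<t<\pi$. Equations (33) and (34) now give

$$K-z=\mathcal B\,\mathcal D(z)\,\mathcal B+O(\epsilon h^2),\qquad\mathcal D(z)=D+Q(t)-z.\tag{35}$$

We work in the finitely many channels $|L|\le E/2$. There the unphysical states are uncoupled and lie below $E/2$, so they are irrelevant.

All operators compared in (35) are bounded self-adjoint perturbations of $D$. We number their eigenvalues in increasing order, by continuation from $D$. The numbered eigenvalues are Lipschitz in the perturbation, with constant one.

Along the straight path from $1$ to the invertible operator $\mathcal B$, the dimension of the kernel of $\mathcal B\mathcal D\mathcal B$ is constant. Its $j$th eigenvalue therefore has the same sign as that of $\mathcal D(z)$. The latter decreases with $z$, because $\partial_zQ=O(\epsilon)$. By (35), its zero $z_j$ lies within $O(\epsilon h^2)$ of the $j$th level of $K$.

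Solving $\mathcal D(z)\psi=0$ with the condition (7) gives $U(z)\psi(0)=\psi(0)$. This proves the first statement of section II.

**e) Extraction of the harmonics**

We have $\partial_z^kQ=O(\epsilon h^{k-1})$. Replacing $Q$ by its cubic Taylor polynomial in $x=z-E$ changes it by $O(\epsilon h^2)$ for $|x|\le2h^{-1/4}$. It changes the traces in (13) by $O(\epsilon h^2x^4)$. Then $U$ is entire. With $y=\mathrm{Im}\,z$, for every integer $k$,

$$\|U^k\|\le e^{-k\pi y+C\epsilon|ky|},\qquad|f_m(z-E)|\le C_N(1+|z-E|)^{-N}e^{m\pi y+|y|}.\tag{36}$$

The roots $z_j$ in this disc are real. The eigenphases of $U$ increase at the rate $\pi+O(\epsilon)$, so there are $O(1/h)$ roots per unit interval, and the order of each root equals its multiplicity. Part d) and the argument principle give

$$\mathrm{Tr}\,\chi f_m(K-E)=\frac1{2\pi i}\oint f_m(z-E)\,\mathrm{Tr}\big[\chi(U-1)^{-1}U'\big]dz+O(\epsilon h).\tag{37}$$

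The contour is a rectangle with horizontal sides $y=\pm1$. Its vertical sides lie near $E\pm h^{-1/4}$, at a distance of order $h$ or more from the roots, and their contribution is negligible.

Expand $(U-1)^{-1}$ in powers of $U$ on the upper side and of $U^{-1}$ on the lower side. This yields the terms $(2\pi i)^{-1}\int f_m\mathrm{Tr}[\chi U^{k-1}U']dz$ for all integers $k$.

For $k\ne m$, shift the line to $|y|=h^{-1/8}$, on the side given by the sign of $k-m$. By (36) the integrand gains a factor $e^{-|k-m||y|}$, so the sum of these terms is negligible. The term $k=m$ is moved to the real axis and integrated by parts. Together with (31), it gives (13).

**f) Coefficients of the normal form**

The three-fold and reflection symmetries fix the form of (24). To find the coefficients, split a periodic solution as $re^{i\theta}=u_1+u_2$, where $u_1$ contains the odd and $u_2$ the even harmonics. The time average of $W$ is $\langle\mathrm{Im}(u_1^2u_2)+\frac13\mathrm{Im}\,u_2^3\rangle$. To lowest order $\ddot u_2+u_2=-i\alpha\bar u_1^2$, and the second-order energy shift is $\frac\alpha2\langle\mathrm{Im}(u_1^2u_2)\rangle$.

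For the circle $u_1=\sqrt E\,e^{it}$ we find $u_2=\frac i3\alpha Ee^{-2it}$ and the shift $\frac16\alpha^2E^2$. For the line $u_1=\sqrt{2E}\,e^{i\phi}\sin t$ we find $u_2=-i\alpha Ee^{-2i\phi}(1+\frac13\cos2t)$ and the shift $-\frac5{12}\alpha^2E^2$. These two values give the $\epsilon^2$ term of (24).

Without the $u_2^3$ term, the averaged Lagrangian is invariant under $u_1\to e^{i\vartheta}u_1$, $u_2\to e^{-2i\vartheta}u_2$. The leading dependence on $\phi$ is therefore $\frac\alpha3\langle\mathrm{Im}\,u_2^3\rangle=\frac7{18}\alpha^4E^3\cos6\phi$, as stated in (24).

## REFERENCES

[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] M. Hénon and C. Heiles, Astron. J. **69**, 73 (1964).

[3] M. Brack, R. K. Bhaduri, J. Law, Ch. Maier, and M. V. N. Murthy, Chaos **5**, 317 (1995). Equation and figure numbers refer to arXiv:chao-dyn/9312002.

[4] Y. Aharonov and D. Bohm, Phys. Rev. **115**, 485 (1959).

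[5] S. M. Reimann, M. Brack, A. G. Magner, J. Blaschke, and M. V. N. Murthy, Phys. Rev. A **53**, 39 (1996).

[6] M. Sieber, Phys. Rev. E **60**, 3982 (1999).

[7] E. Bogomolny, N. Pavloff, and C. Schmit, Phys. Rev. E **61**, 3689 (2000).

[8] M. Yang, arXiv:2105.06542.

[9] G. A. Ford, A. Hassell, and L. Hillairet, arXiv:1505.01043.

[10] S. C. Creagh, Ann. Phys. (N.Y.) **248**, 60 (1996).

[11] M. Brack, P. Meier, and K. Tanaka, J. Phys. A **32**, 331 (1999).

[12] E. B. Bogomolny, Nonlinearity **5**, 805 (1992).

[13] J. Sjöstrand and M. Zworski, J. Math. Pures Appl. **81**, 1 (2002).

[14] D. A. Goodings and N. D. Whelan, arXiv:chao-dyn/9803031.

[15] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, Providence, 2012).

[16] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products* (Academic Press, New York), Sec. 7.414.

[17] S. Tomsovic, M. Grinberg, and D. Ullmo, Phys. Rev. Lett. **75**, 4346 (1995).

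[18] F. G. Gustavson, Astron. J. **71**, 670 (1966).

[19] A. Borodin, A. Okounkov, and G. Olshanski, J. Amer. Math. Soc. **13**, 481 (2000); K. Johansson, Ann. of Math. **153**, 259 (2001).

[20] P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).
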